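\documentclass[a4paper]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[thm]{Definition}
\newtheorem{ex}[thm]{Example}
\theoremstyle{remark}
\newtheorem{remark}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\cO}{\mathcal O}
\newcommand{\cL}{\mathcal L}
\newcommand{\Fbar}{\overline{\mathbb F}_p}
\newcommand{\Z}{\mathbb Z}
\newcommand{\orb}{\mathfrak o}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\Res}{Res}

\begin{document}

\title{Jumps of Newton polygons on projective curves of genus at least two}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We show that every smooth projective curve of genus at least two, over any perfect field of characteristic $p$, carries a convergent $F$-isocrystal with non-constant Newton polygon. The constancy theorem of Tsuzuki and D'Addezio therefore characterizes the curves of genus at most one. The $F$-isocrystal can be taken to come from a generically ordinary abelian scheme, or from an abelian scheme whose dimension is bounded independently of $p$. Over $\Fbar$, we construct generically ordinary $p$-divisible groups that are non-ordinary at any prescribed finite set of points.
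\end{abstract}

\maketitle

\section{Introduction}

Let $V$ be a smooth variety over a perfect field of characteristic $p>0$. An $F$-isocrystal on $V$, for instance that of an abelian scheme or of a $p$-divisible group, has a Newton polygon at each point. By a theorem of Grothendieck and Katz \cite{Katz}, this polygon rises under specialization. By the purity theorem of de Jong and Oort \cite{dJO}, the locus where it differs from the generic polygon is either empty or of pure codimension one.

When $V$ is projective, its geometry can force this locus to be empty. Tsuzuki \cite{Tsuzuki} proved that every convergent $F$-isocrystal on an abelian variety over a finite field has constant Newton polygon, and D'Addezio \cite{DAddezio} extended this to all perfect fields. In particular, Newton polygons never jump on projective curves of genus zero or one. Tsuzuki's theorem raises the question of whether any projective curve of higher genus has the same property.

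Jumps are known to occur on many curves. Complete Shimura curves give classical examples. For odd $p$, Mochizuki's theory of canonical liftings \cite{Mochizuki} gives an example on every hyperbolically ordinary curve. This includes the general curve of each genus, but it is an open problem whether it includes all curves. Over a finite field one can also obtain $F$-isocrystals from automorphic forms \cite{Abe}, a source which is not available for curves with transcendental moduli. In this paper we answer the question for all curves, all perfect fields and all primes $p$. We also show that the location of the jumps can be prescribed over $\Fbar$.

\subsection{Statements of the main theorems}

Let $k$ be an algebraically closed field of characteristic $p>0$, and let $C$ be a smooth projective connected curve of genus $g\geq 2$ over $k$.

\begin{thm}\label{thmexist}
The curve $C$ carries
\begin{enumerate}
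\item[(a)] an abelian scheme whose generic fiber is ordinary and which has a non-ordinary fiber;
\item[(b)] an abelian scheme of relative dimension at most $(3g-2)3^{6g-1}$ whose Newton polygon is not constant.
\end{enumerate}
\end{thm}

The bound in (b) depends neither on $p$ nor on the moduli of $C$. Either part gives the converse of the constancy theorem for curves.

\begin{cor}\label{corconv}
A smooth projective geometrically connected curve over a perfect field of characteristic $p$ carries a convergent $F$-isocrystal with non-constant Newton polygon if and only if its genus is at least two.
\end{cor}

Our second theorem concerns the points at which the polygon jumps.

\begin{thm}\label{thmpoints}
\leavevmode
\begin{enumerate}
\item[(a)] If $k=\Fbar$, then for every finite set $\Sigma\subset C(k)$ there is a generically ordinary $p$-divisible group over $C$ that is non-ordinary at every point of $\Sigma$.
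\item[(b)] For arbitrary $k$ and every $n$, there is a generically ordinary $p$-divisible group over $C$ that is non-ordinary at $n$ or more distinct points.
\end{enumerate}
In both cases, it can be taken to be a direct summand of the $p$-divisible group of an abelian scheme over $C$.
\end{thm}

All of our examples come from cyclic covers of a Galois \'etale cover $D$ of $C$, branched along an orbit of the Galois group. The branch points never collide as the orbit moves, so one obtains a smooth family over a complete base. This is the construction of Kodaira \cite{Kodaira} and Parshin \cite{Parshin}. We choose the local monodromies so that some, or all, of the factors of the Hasse invariant are pulled back from one fixed ample divisor, Raynaud's theta divisor in the Jacobian of $D$. Ampleness then forces a jump, and a count of torsion points gives generic ordinarity.

\begin{remark}
The closest earlier results concern fundamental groups. Sa\"idi \cite{Saidi} showed that the geometric fundamental group is not constant in a complete non-isotrivial family of curves. He uses ordinary Prym varieties of cyclic \'etale covers, and his method applied to a Kodaira--Parshin family offers another route to Theorem \ref{thmexist}(a). It does not give a bound independent of $p$, and it does not locate the jumps.

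Theorem \ref{thmpoints}(a) is related to Tamagawa's theorem \cite{TamFin} that tame fundamental groups change under specialization to $\Fbar$-points. His proof relies on Hrushovski's theorem on the Mordell--Lang conjecture, which we do not need. The use of theta divisors and torsion points to study $p$-ranks of covers is due to Raynaud \cite{Ray82,Ray00}, and to Tamagawa \cite{TamTame} in the ramified case.
\end{remark}

\begin{remark}
The ranks of our examples are large. We do not determine the smallest rank for which a jump occurs on a given curve, and we do not settle the question of hyperbolic ordinarity.
\end{remark}

\section{Notation}\label{sec:notation}

Curves over $k$ are smooth, projective and connected, and \'etale covers of curves are finite and connected. We write $F$ for the absolute Frobenius and $\{u\}=u-\lfloor u\rfloor$ for the fractional part of $u$. Picard groups are written additively, and divisors are identified with their classes.

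We will choose a Galois \'etale cover $\pi\colon D\to C$ with group $H\neq 1$. Its genus is denoted by $h$ and its Jacobian by $J=\Pic^0(D)$. The group ring $\Z[H]$ acts on $J$. No $\sigma\neq 1$ acts trivially, because $D/\langle\sigma\rangle$ has genus less than $h$. Equivalently, the map $D\to J$ given by $x\mapsto x-\sigma x$ is non-constant.

A $p$-divisible group over $k$ is \emph{ordinary} if its connected part is of multiplicative type. This holds if and only if the $p$-operation on its Lie algebra is bijective. For a $p$-divisible group over a scheme of characteristic $p$, the determinant of the $p$-operation is a section of a line bundle, the \emph{Hasse invariant}. It vanishes exactly at the non-ordinary points.

Let $S\to C$ be an \'etale cover, and let $X$ be an abelian scheme or a $p$-divisible group over $S$. The Weil restriction $\Res_{S/C}X$ is an object of the same kind over $C$. Its fiber at $c\in C(k)$ is $\prod_{s\mapsto c}X_s$.

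\begin{lemma}\label{lemres}
If $X$ is generically ordinary, then so is $\Res_{S/C}X$. If the Newton polygon of $X$ at $s$ differs from the generic one, then the same holds for $\Res_{S/C}X$ at the image of $s$.
\end{lemma}

\begin{proof}
The first assertion follows from the description of the fibers. For the second, consider the sum of the squares of the slopes. It is additive in products. By the Grothendieck--Katz theorem and strict convexity, its value at any point is at most its generic value, with equality only if the two polygons agree.
\end{proof}

It therefore suffices to construct our examples over \'etale covers of $C$.

\section{Theta divisors and cyclic covers}

In the first subsection we recall the theta divisors of Raynaud and Tamagawa. In the second we construct families of cyclic covers of $D$ and express their ordinarity in terms of these divisors.

\subsection{Theta divisors and torsion points}

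Let $B_D=F_*\cO_D/\cO_D$. This is a vector bundle of rank $p-1$ and slope $h-1$, and its formation commutes with \'etale pullback. Put
\[
\Theta=\Theta_D=\{M\in J\mid H^0(D,B_D\otimes M)\neq 0\}.
\]
For a line bundle $L$ and an effective divisor $E$ on $D$, Frobenius induces a $p$-linear map
\[
F_{L,E}\colon H^1(D,L)\longrightarrow H^1(D,L^{\otimes p})\longrightarrow H^1(D,L^{\otimes p}(E)).
\]
If $\deg L=-1$ and $\deg E=p-1$, then its source and its target both have dimension $h$.

\begin{thm}\label{thmtheta}
\leavevmode
\begin{enumerate}
\item[(a)] \emph{(Raynaud \cite[Thm.~4.1.1]{Ray82})} The set $\Theta$ is the support of an effective divisor which is algebraically equivalent to $p-1$ times the classical theta divisor. In particular, this divisor is ample.
\item[(b)] \emph{(Tamagawa \cite[Thm.~2.5]{TamTame})} Let $E$ be an effective divisor of degree $p-1$. Then $F_{L,E}$ is bijective for all $L$ in a dense open subset of $\Pic^{-1}(D)$.
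\end{enumerate}
\end{thm}

Tamagawa phrases (b) as the generic vanishing of $H^0(D,(F_*\cO_D(E)/\cO_D)\otimes L)$, which is the kernel of $F_{L,E}$. We also write $\Theta$ for the divisor in (a). When $E$ is supported at one point, (b) reduces to (a).

\begin{lemma}\label{lemonepoint}
Let $x\in D(k)$ and $M\in J$. Then $F_{M(-x),(p-1)x}$ is bijective if and only if $M\notin\Theta$.
\end{lemma}

\begin{proof}
This map is induced by the $p$-th power map $M(-x)\to F_*(M^{\otimes p}(-x))$. The latter is the restriction of $M\to F_*(M^{\otimes p})$ to subsheaves of colength one, and the induced map of the two quotients is bijective. Both maps of sheaves therefore have the same cokernel $B_D\otimes M$. Since $H^0(D,M^{\otimes p}(-x))=0$, the kernel on $H^1$ is $H^0(D,B_D\otimes M)$.
\end{proof}

We will avoid these divisors by means of the following estimate; compare \cite[Sec.~4.3]{Ray82}.

\begin{lemma}\label{lemcount}
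Let $A$ be an abelian variety of dimension $n\geq 1$ with a very ample class $\eta$, and let $Z$ be an effective divisor on $A$. For $N$ prime to $p$, each coset of $A[N]$ contains at most $(Z\cdot\eta^{n-1})N^{2n-2}$ points of $Z$.
\end{lemma}

\begin{proof}
Write the coset as $[N]^{-1}(a)$. Let $\Gamma$ be the intersection of $n-1$ general hyperplane sections through $a$. It has dimension one, and none of its components lies in $[N](Z)$. Thus $[N]^{-1}(\Gamma)$ contains the coset and meets $Z$ properly. Its numerical class is $N^{2n-2}\eta^{n-1}$.
\end{proof}

For Theorem \ref{thmpoints} we also need points that do lie on $\Theta$. They are supplied by the construction behind Raynaud's non-ordinary \'etale covers \cite{Ray00}. We include the argument for the form that we need.

\begin{lemma}\label{lemraynaud}
There is a Galois \'etale cover $\pi\colon D\to C$ with $\pi^*\Pic^0(C)\subset\Theta_D$.
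\end{lemma}

\begin{proof}
The inclusion persists when $D$ is replaced by an \'etale cover, so it suffices to find a cover that is not necessarily Galois.

Choose a prime $n>\max(2p,g)$ and a positive integer $m$ prime to $p$ with $m(g-1)\equiv -1 \pmod n$. Let $C_1\to C$ be a cyclic \'etale cover of degree $m$. Its genus $\gamma$ is divisible by $n$. By \cite{MS}, a bundle of rank $r$ and slope $\mu$ on $C_1$ has a line subbundle of degree at least $\mu-\gamma(r-1)/r$. For $B_{C_1}$ this bound equals $\gamma/(p-1)-1$, which is at least $\gamma/n$. Hence $B_{C_1}$ has an invertible subsheaf $M_1$ of degree $\gamma/n$.

Let $\theta_1$ be the classical theta divisor on the Jacobian of $C_1$. Let $\mathcal E$ be the restriction to $C_1$ of the Fourier--Mukai transform of $\cO(-n\theta_1)$. By \cite[Sec.~3]{Ray82}, this bundle has the following properties.
\begin{enumerate}
\item It has rank $r=n^\gamma$ and slope $\gamma/n$.
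\item We have $H^0(C_1,\mathcal E\otimes M)\neq 0$ for all $M\in\Pic^0(C_1)$.
\item On the \'etale cover $\rho\colon C_2\to C_1$ induced by multiplication by $n$ on the Jacobian, it becomes a direct sum of copies of one line bundle.
\end{enumerate}
Put $\mathcal V=\mathcal E\otimes M_1^{-1}$. It has degree zero, and $\rho^*\mathcal V\cong Q^{\oplus r}$ for some $Q\in\Pic^0(C_2)$. Since $\mathcal E\subset B_{C_1}\otimes\mathcal V$, property (2) gives
\[
Q+\rho^*\Pic^0(C_1)\subset\Theta_{C_2}.
\]
Choose $M_2\in\Pic^0(C_1)$ with $rM_2=\det\mathcal V$. Then $Q-\rho^*M_2$ is killed by $r$, which is prime to $p$. It thus becomes trivial on an \'etale cover $D$ of $C_2$. For this cover, $\Theta_D$ contains the pullback of $\Pic^0(C_1)$, and hence that of $\Pic^0(C)$.
\end{proof}

\subsection{Covers with moving branch points}

\begin{definition}\label{defdatum}
A \emph{branching datum} for $\pi\colon D\to C$ consists of
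\begin{enumerate}
\item an integer $N\geq 2$ prime to $p$, and integers $0\leq a_\sigma<N$ for $\sigma\in H$ with $\sum_\sigma a_\sigma=N$;
\item an \'etale cover $x\colon S\to D$;
\item a morphism $\lambda\colon S\to\Pic^{-1}(D)$ with $N\lambda(s)=-\sum_\sigma a_\sigma\,\sigma x(s)$ for all $s\in S(k)$.
\end{enumerate}
\end{definition}

Given the integers in (1), the pairs $(x,\lambda)\in D\times\Pic^{-1}(D)$ that satisfy the equation in (3) form a $J[N]$-torsor $T\to D$. Each connected component of $T$ defines a branching datum.

For a branching datum and an integer $j$, put $u_\sigma=a_\sigma/N$ and
\begin{equation}\label{eqlambda}
\lambda_j(s)=j\lambda(s)+\sum_\sigma\lfloor ju_\sigma\rfloor\,\sigma x(s),
\qquad
E_j(s)=\sum_\sigma\bigl\lfloor p\{ju_\sigma\}\bigr\rfloor\,\sigma x(s).
\end{equation}
These depend only on $j$ modulo $N$, and they satisfy
\[
\deg\lambda_j(s)=-\sum_\sigma\{ju_\sigma\},\qquad \lambda_{pj}(s)=p\lambda_j(s)+E_j(s).
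\]
By a \emph{$p$-orbit} we mean an orbit of multiplication by $p$ on $\Z/N\Z$.

\begin{prop}\label{propfamily}
Fix a branching datum. After replacing $S$ by an \'etale cover of degree $N$, there is a $\mu_N$-cover $Y\to D\times S$, smooth over $S$, with the following properties.
\begin{enumerate}
\item[(a)] The direct image of $\cO_{Y_s}$ on $D$ is $\bigoplus_{j\in\Z/N\Z}\lambda_j(s)$. The cover $Y_s\to D$ is branched exactly at the points $\sigma x(s)$ with $a_\sigma\neq 0$.
\item[(b)] The $p$-divisible group of the abelian scheme $\Pic^0(Y/S)$ is a direct sum of groups $X_\orb$ indexed by the $p$-orbits $\orb$. The group $X_\orb$ is ordinary at $s$ if and only if $F_{\lambda_j(s),E_j(s)}$ is bijective for all $j\in\orb$.
\end{enumerate}
\end{prop}

\begin{proof}
Let $\Delta_\sigma\subset D\times S$ be the graph of $\sigma\circ x$. These graphs are pairwise disjoint, since $H$ acts freely on $D$. Let $\cL$ be the pullback of a Poincar\'e bundle along $\lambda$. By the seesaw principle, $\cL^{\otimes N}(\sum a_\sigma\Delta_\sigma)$ comes from a line bundle on $S$. On a cyclic \'etale cover of $S$ of degree $N$, this bundle has degree divisible by $N$, and so it is an $N$-th power. After passing to that cover and twisting $\cL$, we obtain an isomorphism
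\begin{equation}\label{eqroot}
\cL^{\otimes N}\cong\cO\Bigl(-\sum_\sigma a_\sigma\Delta_\sigma\Bigr).
\end{equation}
Let $Y$ be the associated normalized cyclic cover \cite[\S3]{EV}. It is the spectrum of the algebra
\[
\bigoplus_{j=0}^{N-1}\cL^{\otimes j}\Bigl(\sum_\sigma\lfloor ju_\sigma\rfloor\Delta_\sigma\Bigr).
\]
It is \'etale away from the $\Delta_\sigma$. \'Etale locally along $\Delta_\sigma$, it is a disjoint union of covers obtained by extracting a root of order prime to $p$ of an equation of $\Delta_\sigma$. Thus $Y$ is smooth over $S$, and (a) holds.

The fibers $Y_s$ may be disconnected. In any case, $\Pic^0(Y/S)$ is an abelian scheme, being the Weil restriction of a relative Jacobian along the Stein factorization, which is finite \'etale. The primitive idempotents of $\Z_p[\mu_N]$ are indexed by the $p$-orbits, and they give the decomposition in (b).

The Lie algebra of $\Pic^0(Y_s)$ is $H^1(Y_s,\cO_{Y_s})$, and its $p$-operation is the map induced by Frobenius; see \cite[\S15]{Mumford}. The Lie algebra of $X_{\orb,s}$ is the summand $\bigoplus_{j\in\orb}H^1(D,\lambda_j(s))$. Frobenius maps the $j$-th term to the $pj$-th term by $F_{\lambda_j(s),E_j(s)}$, which proves (b).
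\end{proof}

These families follow $C$ in any deformation, in equal or mixed characteristic.

\begin{lemma}\label{lemlift}
Let $R$ be a henselian noetherian local ring with residue field $k$, and let $\mathcal C$ be a smooth projective curve over $R$ with special fiber $C$. Then the covers $S\to D\to C$ extend to finite \'etale covers $\mathcal S\to\mathcal D\to\mathcal C$. The cover $Y$ extends to a $\mu_N$-cover of $\mathcal D\times_R\mathcal S$ that is smooth over $\mathcal S$ and branched along the corresponding graphs. In particular, each $X_\orb$ extends to $\mathcal S$.
\end{lemma}

\begin{proof}
Restriction to the special fiber is an equivalence on finite \'etale covers of $\mathcal C$. This gives $\mathcal D$ with its $H$-action, the cover $\mathcal S$, and disjoint graphs $\Delta_\sigma$. The $N$-th roots of $\cO(-\sum a_\sigma\Delta_\sigma)$ form a $\mu_N$-gerbe on $\mathcal D\times_R\mathcal S$, and \eqref{eqroot} trivializes it on the special fiber. By proper base change for $H^2(-,\mu_N)$ and $H^1(-,\mu_N)$, this trivialization extends. The construction of $Y$ can now be repeated over $R$.
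\end{proof}

\section{Families with non-constant Newton polygon}

We now make three choices of branching data, one for each part of Theorem \ref{thmexist} and one for Theorem \ref{thmpoints}.

\subsection{Generically ordinary abelian schemes}

\begin{proof}[Proof of Theorem \ref{thmexist}(a)]
Choose any Galois \'etale cover $D\to C$ with group $H\neq 1$, an element $\sigma\neq 1$ of $H$, and a point $x_0\in D(k)$. For a prime $\ell>p$, take
\[
N=\ell,\qquad a_\sigma=1,\qquad a_1=\ell-1,
\]
and let all other $a_\tau$ be zero. For $1\leq j\leq\ell-1$, formula \eqref{eqlambda} gives $\deg\lambda_j=-1$ and
\begin{equation}\label{eqdigits}
E_j=d_j\,\sigma x+(p-1-d_j)\,x,\qquad\text{where } d_j=\lfloor pj/\ell\rfloor.
\end{equation}

We first find an ordinary fiber above $x_0$. By Theorem \ref{thmtheta}(b), there is an effective divisor $Z$ on $\Pic^{-1}(D)$ outside of which $F_{L,E}$ is bijective for all of the $p$ divisors $E=d\,\sigma x_0+(p-1-d)x_0$ with $0\leq d\leq p-1$. This $Z$ does not depend on $\ell$. By Lemma \ref{lemcount}, there is a constant $c$, also independent of $\ell$, such that each coset of $J[\ell]$ in $\Pic^{-1}(D)$ contains at most $c\,\ell^{2h-2}$ points of $Z$.

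The fiber of the torsor $T\to D$ over $x_0$ has $\ell^{2h}$ points. For $1\leq j\leq \ell-1$, the map $\lambda_j$ sends it bijectively onto a coset of $J[\ell]$. So at most $c(\ell-1)\ell^{2h-2}$ of its points have some $\lambda_j$ in $Z$. If $\ell\geq c$, the fiber therefore contains a point at which $F_{\lambda_j,E_j}$ is bijective for all $j\neq 0$.

Apply Proposition \ref{propfamily} to the component of $T$ through this point, and let $Y\to S$ be the resulting family. The norm map $\Pic^0(Y/S)\to J\times S$ is smooth, because its composite with pullback is multiplication by $\ell$. The identity component $A$ of its kernel is thus an abelian scheme over $S$, and $A[p^\infty]=\bigoplus_{\orb\neq\{0\}}X_\orb$. It has an ordinary fiber, so it is generically ordinary.

It remains to find a non-ordinary fiber. Since $\ell>p$, we have $E_1=(p-1)x$ by \eqref{eqdigits}. Consider the morphism
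\[
M\colon S\to J,\qquad M(s)=\lambda(s)+x(s).
\]
It satisfies $\ell M(s)=x(s)-\sigma x(s)$, so it is non-constant. As $S$ is complete and $\Theta$ is ample, there is a point $s$ with $M(s)\in\Theta$. By Lemma \ref{lemonepoint} and Proposition \ref{propfamily}(b), the fiber $A_s$ is not ordinary. Lemma \ref{lemres} shows that $\Res_{S/C}A$ has the required properties.
\end{proof}

\begin{proof}[Proof of Corollary \ref{corconv}]
Over the algebraic closure, a curve of genus at most one is dominated by an elliptic curve. All Newton polygons on it are therefore constant by \cite{DAddezio}.

If the genus is at least two, the abelian scheme of Theorem \ref{thmexist}(a) is defined over a finite extension of the ground field. Since the ground field is perfect, the Weil restriction along this extension is again an abelian scheme. It is generically ordinary and has a non-ordinary fiber. Its first relative crystalline cohomology is the required $F$-isocrystal.
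\end{proof}

\subsection{A bound independent of the characteristic}

The prime $\ell$ above grows with $p$. For covers of bounded degree we have no control over the generic Newton polygon, and we argue with monodromy instead. We use the following consequence of the slope filtration, which is familiar from Oort's theory of leaves \cite{Oort}.

\begin{lemma}\label{lemconstant}
Let $A$ be an abelian scheme with constant Newton polygon over a curve $S$. Then for every prime $\ell\neq p$, the group $\pi_1(S)$ acts on the $\ell$-adic Tate module of $A$ through a finite quotient.
\end{lemma}

\begin{proof}
By \cite[Thm.~2.1]{OZ}, a $p$-divisible group with constant Newton polygon over a normal noetherian scheme is isogenous to a completely slope divisible one. Hence $A$ is isogenous to an abelian scheme $A'$ such that $A'[p^\infty]$ has a filtration by $p$-divisible subgroups with the following property. For each graded piece $G$ there are $e\geq 1$ and $r\geq 0$ such that $p^{-r}\mathrm{Fr}^e\colon G\to G^{(p^e)}$ is an isomorphism.

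The Lie algebra of $G$ is then isomorphic to its pullback under $F^e$, so it has degree zero. Thus the Hodge bundle of $A'$ has degree zero. An abelian scheme over a complete curve whose Hodge bundle has degree zero becomes constant on a finite cover \cite[Ch.~V, Prop.~2.2]{FC}. The assertion follows.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thmexist}(b)]
Choose $n\in\{2,3\}$ different from $p$. Let $D\to C$ be a cyclic \'etale cover of degree $n$, with group generated by $\sigma$. Then $h\leq 3g-2$. Take $N=n$, $a_\sigma=1$ and $a_1=n-1$, and apply Proposition \ref{propfamily} to any component of $T$.

The resulting curve $S$ has degree at most $n^{2h+2}$ over $C$. The cover $Y_s\to D$ is totally ramified at $x(s)$ and $\sigma x(s)$ and \'etale elsewhere, so $Y_s$ is connected of genus $nh$. With $A=\Pic^0(Y/S)$, the relative dimension of $\Res_{S/C}A$ is at most
\[
h\,n^{2h+3}\leq(3g-2)3^{6g-1}.
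\]
By Lemma \ref{lemres}, it suffices to show that the Newton polygon of $A$ is not constant.

Suppose that it is constant. Then $A$ has finite $\ell$-adic monodromy by Lemma \ref{lemconstant}. Lift $C$ to a smooth projective curve over $W(k)$, and lift $Y\to D\times S$ by Lemma \ref{lemlift}. Since $\pi_1(S)=\pi_1(\mathcal S)$, the geometric generic fiber of the lifted family also has finite monodromy. It is defined over a finitely generated field of characteristic zero, so we may regard it as a family $Y'\to D'\times S'$ over $\mathbb C$.

On a finite \'etale cover of $S'$, the period map lifts to the Siegel upper half space. As $S'$ is compact, this map is constant. By Torelli's theorem, all fibers $Y'_s$ are isomorphic to a single curve. This curve then has infinitely many non-constant maps to $D'$, since the branch locus $\{x(s),\sigma x(s)\}$ varies with $s$. This contradicts the theorem of de Franchis, because $D'$ has genus at least two.
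\end{proof}

\subsection{Prescribing the non-ordinary points}

For Theorem \ref{thmpoints} we choose the $u_\sigma$ so that all of their digits in base $p$ are $0$ or $p-1$. Each relevant divisor $E_j$ is then supported at one point, and only the fixed divisor $\Theta$ enters. We place one fiber on $\Theta$ by Lemma \ref{lemraynaud}, and we use monodromy to show that the family does not stay there.

\begin{prop}\label{propone}
Let $k=\Fbar$ and $c_0\in C(k)$. There are a cover $D$, a branching datum and a $p$-orbit $\orb$ such that $X_\orb$ is generically ordinary and is non-ordinary at a point of $S$ above $c_0$.
\end{prop}

\begin{proof}
\emph{Step 1: The cover and a torsion point.}
Choose $\pi\colon D\to C$ as in Lemma \ref{lemraynaud}, and a point $x_0\in D(k)$ above $c_0$. Since $\Theta\neq J$, we have $H\neq 1$. Consider the abelian subvarieties
\[
A=\pi^*\Pic^0(C)\subset\Theta,\qquad P=\sum_{\sigma\in H}(\sigma-1)J
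\]
of $J$. The element $\sum_\sigma\sigma$ of $\Z[H]$ maps $J$ into $A$ and kills $P$. From $|H|=\sum_\sigma\sigma-\sum_\sigma(\sigma-1)$ we get $A+P=J$. Moreover, $n=\dim P$ is positive.

Let $\Xi\subset J$ be the subgroup generated by the classes $\sigma x_0-x_0$. It is finite because $k=\Fbar$. The set
\[
Z=\{M\in A\mid M+\xi+P\subset\Theta\text{ for some }\xi\in\Xi\}
\]
is closed in $A$. It is a proper subset, since $A+\xi+P=J$ for each $\xi$. Applying Lemma \ref{lemcount} to a divisor containing $Z$, we get $|Z\cap A[\ell]|=O(\ell^{2g-2})$ for primes $\ell\neq p$. On the other hand, $A[\ell]$ has more than $\ell^{2g-1}$ subgroups of order $\ell$. So for some prime $\ell\neq p$ there is an $M_0\in A$ of order $\ell$ with no non-zero multiple in $Z$. In other words,
\begin{equation}\label{eqcoset}
jM_0+\xi+P\not\subset\Theta\qquad\text{for all $j$ prime to $\ell$ and all $\xi\in\Xi$.}
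\end{equation}

\emph{Step 2: The local monodromies.}
Choose $b\geq 0$ such that $p^b\Xi$ has order prime to $p$, and put $t=\ell\,|p^b\Xi|$. Write $H\setminus\{1\}=\{\tau_0,\dots,\tau_{m-1}\}$, and define
\[
w_{\tau_i}=(p-1)p^{b+i},\qquad \varphi=\sum_{\sigma\neq 1}w_\sigma(\sigma-1)\in\Z[H].
\]
For a vector $v$ in a unitary representation of $H$, the real part of $\langle\varphi v,v\rangle$ is negative unless $v$ is invariant. Hence $\varphi$ is invertible on the augmentation ideal of $\mathbb Q[H]$. There are therefore $\psi\in\Z[H]$ and an integer $e\geq 1$ such that
\begin{equation}\label{eqinverse}
\varphi\psi\text{ acts on $P$ as multiplication by $e$.}
\end{equation}

Now let $f>b+m$ be a large integer. None of the preceding choices depends on $f$. Put
\[
N_0=p^f-1,\qquad w_1=N_0-\sum_{\sigma\neq 1}w_\sigma,\qquad N=tN_0,\qquad a_\sigma=tw_\sigma.
\]
The numbers $u_\sigma=w_\sigma/N_0$ lie in $(0,1)$ and have purely periodic expansions in base $p$. At each place, exactly one of them has the digit $p-1$ and all others have the digit $0$. At the first place it is $u_1$ that has the digit $p-1$.

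Let $\orb$ be the $p$-orbit of $1$. For $j\in\orb$, the expansion of $\{ju_\sigma\}$ is a shift of that of $u_\sigma$. Hence $\sum_\sigma\{ju_\sigma\}=1$, and
\begin{equation}\label{eqextreme}
E_j=(p-1)\,\sigma_jx\qquad\text{for some }\sigma_j\in H,\text{ with }\sigma_1=1.
\end{equation}

\emph{Step 3: The base curve.}
Let
\[
S=\{(x,y)\in D\times J\mid N_0y=x-x_0\}.
\]
This is a finite \'etale cover of $D$, and it is connected by \cite[Prop.~9.1]{Milne}. Define
\[
\lambda(x,y)=M_0-\varphi(y)-x.
\]
We have $NM_0=0$. We also have $a_\sigma(\sigma x_0-x_0)=0$ for $\sigma\neq 1$, since $tp^b$ divides $a_\sigma$ and kills $\Xi$. Therefore
\[
N\lambda(x,y)=-t\varphi(x-x_0)-Nx=-\sum_{\sigma\neq 1}a_\sigma(\sigma x-x)-Nx=-\sum_\sigma a_\sigma\,\sigma x,
\]
so we have defined a branching datum.

For $j\in\orb$, consider the morphism $M_j=\lambda_j+\sigma_jx\colon S\to J$. By \eqref{eqextreme}, Lemma \ref{lemonepoint} and Proposition \ref{propfamily}(b), the group $X_\orb$ is non-ordinary exactly above the points of $\bigcup_{j\in\orb}M_j^{-1}(\Theta)$. Since $M_1(x_0,0)=M_0\in A\subset\Theta$, it is non-ordinary at a point above $c_0$.

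\emph{Step 4: Generic ordinarity.}
As $S$ is irreducible, it suffices to show that $M_j(S)\not\subset\Theta$ for each $j\in\orb$. Represent $j$ by a power of $p$. By \eqref{eqlambda}, there is a $\xi_j\in\Xi$ with
\[
M_j(x_0,y)=jM_0+\xi_j-j\varphi(y)\qquad\text{for all }y\in J[N_0].
\]
By \eqref{eqinverse}, the group $\varphi(J[N_0])$ contains $e\,P[N_0]$. The latter group has at least $(N_0/e)^{2n}$ elements, and multiplication by $-j$ permutes them.

By \eqref{eqcoset}, the translate $\Theta-jM_0-\xi_j$ restricts to an effective divisor $Z_j$ on $P$. Its degree $c'$ with respect to a fixed very ample class on $P$ is independent of $j$ and of $f$. If $M_j(S)\subset\Theta$, then $Z_j$ contains $e\,P[N_0]$, and Lemma \ref{lemcount} gives
\[
(N_0/e)^{2n}\leq c'N_0^{2n-2}.
\]
This is false as soon as $(p^f-1)^2>c'e^{2n}$. For such $f$, the group $X_\orb$ is generically ordinary.
\end{proof}

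\begin{proof}[Proof of Theorem \ref{thmpoints}]
(a) For each $c_0\in\Sigma$, take the group $X_\orb$ of Proposition \ref{propone} and its Weil restriction to $C$. By Lemma \ref{lemres}, the direct sum of these restrictions has the required properties.

(b) The curve $C$ descends to a smooth projective curve over a normal finitely generated $\Fbar$-subalgebra of $k$. Let $R$ be the henselization of this algebra at a maximal ideal. It is a domain, and it is algebraic over the subalgebra, so the embedding into $k$ extends to $R$. We obtain a smooth projective curve $\mathcal C$ over $R$ with $\mathcal C\otimes_Rk=C$. Its special fiber $C_0$ is a curve over $\Fbar$.

By (a), there is a generically ordinary $p$-divisible group over $C_0$ that is non-ordinary at $n$ distinct points. By Lemma \ref{lemlift} and Weil restriction, the group constructed there extends to a $p$-divisible group $X$ over $\mathcal C$.

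The Hasse invariant of $X$ does not vanish identically on $C_0$. Its zero scheme is therefore a relative effective Cartier divisor, and it is finite and flat over $R$. Since $R$ is henselian, this scheme has at least $n$ connected components. By flatness, each component has a point with values in $k$. The restriction of $X$ to $C$ is thus generically ordinary and has at least $n$ non-ordinary points.

In both (a) and (b), our group is a direct summand of the $p$-divisible group of a product of Weil restrictions of the abelian schemes $\Pic^0(Y/S)$.
\end{proof}

\begin{ex}
The shortest non-trivial pattern of digits gives a small explicit family. Let $p$ be odd, and let $D\to C$ be an \'etale double cover with involution $\sigma$. Take $N=p+1$, $a_\sigma=1$ and $a_1=p$. On the torsor $T$, the class $M=\lambda+x$ satisfies $(p+1)M=x-\sigma x$. For the $p$-orbit $\orb=\{1,p\}$, formula \eqref{eqlambda} gives
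\[
\lambda_1=M-x,\qquad E_1=(p-1)x,\qquad \lambda_p=-M-\sigma x,\qquad E_p=(p-1)\sigma x.
\]
The group $X_\orb$ has dimension $2h=4g-2$. The divisor $\Theta$ is symmetric, because $B_D$ is self-dual with values in the canonical bundle \cite[Sec.~4.1]{Ray82}. Thus $X_\orb$ is non-ordinary exactly where $M\in\Theta$.

Let $\theta$ be the classical theta divisor on $J$. Then $\Theta+2\theta$ is algebraically equivalent to $(p+1)\theta$, so its complete linear system has no base points. The theta group acts irreducibly on the corresponding space of sections. Hence the translates of $\Theta+2\theta$ by $J[p+1]$ span this linear system, and $\Theta$ contains no coset of $J[p+1]$.

It follows that $X_\orb$ is generically ordinary above some component of $T$. If this component has degree $\delta$ over $D$, then $M^*\Theta$ has degree $4\delta(g-1)(p-1)/(p+1)^2$ on it. This counts its non-ordinary points with multiplicity.
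\end{ex}

\end{document}
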